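# On the Boson Peak and the Vibrational Phases in Macroscopic Glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of some sixty glasses recently placed a maximum in the spatial periodicity and phase coherence of normal modes at the boson peak. Here we prove that the periodicity maximum leaves the boson peak as the sample grows. For any structure with finite-range forces, an arbitrarily weak random spread of the atomic masses drives the mean periodicity to zero at every fixed energy. In a solid obeying Debye's law, the periodicity stays finite at energies inversely proportional to the sample length. We also find a size-independent link between excess modes and waves. In a glass carrying random local oscillators, their density of states bounds the damping of every wave from below, to all orders in the disorder.

---

Glasses have more low-energy vibrations than the Debye model allows [1]. The excess appears as the *boson peak* (BP), a maximum of the reduced density of states $g(E)E^{-2}$ at an energy $E_{\rm BP}$. It has been ascribed to quasilocalized vibrations (QLVs) [2], heterogeneous elasticity [3], and broadened van Hove singularities [4]. Recent work finds contributions from both softened phonons and non-phononic modes [5], and describes the latter as resonators coupled to sound [6]. The BP often lies near the transverse Ioffe-Regel limit [7].

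Rasmussen and Sørensen [8] examined the eigenvectors of 61 model glasses. They found that the phase quotient (PQ) [9] and the eigenvector periodicity (EP) [10] both peak near $E_{\rm BP}$, and concluded that the BP hosts the most wave-like modes of a glass. They also noted that the maxima collapse onto the first shear phonon energy of the simulation box. That energy vanishes in a macroscopic sample, so both descriptions cannot hold at all sizes.

Simulations and scaling arguments indicate that the lowest phonon bands of a finite glass are wave-like, that higher bands mix, and that QLVs are exposed below the first band [11–13]. Exact results on the destruction of plane waves have narrower scope. Duerinckx and Shirley conjectured that random media support no Bloch waves, and proved decay on the kinetic time scale at weak disorder [14]. Recent advances on delocalization concern weakly disordered lattices [15,16]. A glass is neither weakly disordered nor built on a lattice.

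In this *Letter* we determine the fate of the periodicity maximum for arbitrary atomic positions and force constants, without perturbation theory. We show that it belongs to the sample size. We then prove that excess modes force damping, a relation so far obtained from perturbative or self-consistent approximations [2,3].

*Methods* - We consider $N$ atoms at positions $\mathbf r_i$ in a periodic cube of side $L$, at fixed number density. We set $\hbar=1$, measure energies in a fixed microscopic unit, and write $\lambda=E^2$. Uniformly in $N$, we assume the following:

- Interatomic distances are bounded below. The masses $m_i$ are bounded above and below.
- The force-constant matrix $\Phi$ is bounded and vanishes beyond a cutoff $r_c$.
- $\Phi$ is positive semidefinite, and its zero modes are the three translations.

Many-body forces and internal stresses are allowed. The letters $C$ and $c$ denote positive constants independent of $N$, and $\langle\cdot\rangle$ is the average over the random variables introduced next.

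In the *jittered glass*, atom $i$ has mass $m_i(1+\xi_i)$. The $\xi_i$ are independent, with density

$$f(\xi)=\delta^{-1}\cos^2(\pi\xi/2\delta),\qquad |\xi|\le\delta\le\tfrac12 .$$

Masses do not enter the potential energy, so the structure remains a minimum. By the min-max principle, each $\lambda_n$ changes by a factor between $(1+\delta)^{-1}$ and $(1-\delta)^{-1}$. A small $\delta$ therefore leaves the BP in place.

The *decorated glass* also contains explicit excess modes, in the spirit of Refs. [2,6]. Each atom carries at most one isotropic oscillator, whose squared energy lies in $ds$ with probability $p(s)\,ds$. The oscillator has mass $\mu_im_i$, with $\mu_i$ uniform on $[0,\mu_0]$. All variables are independent. We take $p$ to have bounded support and to satisfy $sp(s)\le1$.

Let $e_n$ be the normalized eigenvectors of the dynamical matrix $H$, whose spectrum lies in a fixed interval $[0,\Lambda]$. Then $\mathbf u_{i,n}=(1+\xi_i)^{-1/2}\mathbf e_{i,n}$ is the displacement of atom $i$ weighted by $\sqrt{m_i}$. We measure periodicity by the largest plane-wave weight,

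$$P_n=\max_{\mathbf k}\frac1N\Big|\sum_i\mathbf u_{i,n}e^{-i\mathbf k\cdot\mathbf r_i}\Big|^2, \tag{1}$$

where $\mathbf k$ runs over the wave vectors of the box up to any fixed cutoff $k_m$. Like EP, this quantifies the match to an optimal sinusoid. The best squared overlap with $\sqrt{2/N}\,\hat{\mathbf e}\cos(\mathbf k\cdot\mathbf r_i+\vartheta)$, over polarization, wave vector and phase, lies between $P_n$ and $2P_n$. Using $\mathbf e_{i,n}$ in Eq. (1) changes $\sqrt{P_n}$ by at most $\delta$. Complete proofs are given in the Supplemental Material.

*Results and discussion* - We first ask why the two descriptions agree in Ref. [8]. The first shear phonon has energy $E_{v_T}=2\pi v_T/L$, and the Debye energy is $E_D=(6\pi^2N)^{1/3}v_D/L$. Hence

$$\frac{E_{v_T}}{E_D}=\Big(\frac{4\pi}{3N}\Big)^{1/3}\Big(\frac{2+(v_T/v_L)^3}{3}\Big)^{1/3}. \tag{2}$$

For Poisson ratios between $0$ and $1/2$, the last factor lies between $0.873$ and $0.923$. Most samples of Ref. [8] contain about 600 atoms, which gives $E_{v_T}/E_D=0.167$–$0.176$ whatever the chemistry. The same work finds $E_{\rm BP}\approx0.182E_D$. At this size the two energies nearly coincide, and varying the composition cannot move $E_{v_T}/E_D$. Increasing $N$ separates them, and our first result describes what then happens at fixed energy.

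**Theorem 1.** *In the jittered glass, let $\delta E_*^2\ge\Lambda N^{-1/10}$. For large $N$, with probability at least $1-N^{-2}$,*

$$\frac1N\sum_{E_n\ge E_*}P_n^2\le\frac{C}{\ln N}. \tag{3}$$

*The constant does not depend on $\delta$ or $E_*$.*

A fixed window around $E_{\rm BP}$ holds a finite fraction of all modes, so its mean periodicity is at most $C/\sqrt{\ln N}$. This remains true if the jitter itself vanishes with size, for example as $\delta=N^{-1/20}$.

The proof rests on a conflict between sharpness and smoothness. If many plane waves had sharp spectral lines at one energy, their response would depend strongly and systematically on every atomic mass. A smooth mass distribution limits the total of such dependences. This yields a differential inequality, which forces the weight in a line to keep falling as the resolution is refined.

The lowest modes behave differently. Let $\mathcal N(E)$ count the modes with $0<E_n\le E$. We also consider

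$$\mathrm{PQ}_n=\frac{\sum_{(ij)}\mathbf e_{i,n}\cdot\mathbf e_{j,n}}{\sum_{(ij)}|\mathbf e_{i,n}\cdot\mathbf e_{j,n}|},\qquad S(x)=\sum_{(ij)}|\mathbf x_i-\mathbf x_j|^2 ,$$

where $S$ is the roughness of a displacement field $x$. The sums run over neighbor pairs, and each atom has at least one and boundedly many neighbors. We set $\mathrm{PQ}_n=0$ if its denominator vanishes.

**Theorem 2.** *(a) There is a constant $C_1$ such that every large jittered or decorated sample satisfies*

$$\sum_{0<E_n\le C_1/L}P_n\ge c. \tag{4}$$

*If the Debye bound $\mathcal N(E)\le ANE^3$ holds at $E=C_1/L$, the mean periodicity of these modes is at least $c/A$.*

*(b) In the jittered glass, let $E\le1$ satisfy $\mathcal N(E)\ge NE^3/A$, and put $E_1=E^{5/7}$. Suppose that $S(x)\le A\,x\cdot\Phi x/E_1^2$ on a subspace of codimension at most $ANE_1^5$. Then the mean PQ of the modes with $0<E_n\le E$ is at least $1-CE^{4/7}$, where $C$ depends on $A$.*

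The last hypothesis limits the number of displacement patterns that are both rough and soft. It is an assumption, modeled on the $E^4$ density of QLVs [13].

Theorems 1 and 2(a) settle the location of the maximum. In a large jittered glass obeying the Debye bound, the mean periodicity is of order one below $C_1/L\propto N^{-1/3}$ and tends to zero around $E_{\rm BP}$. The BP is therefore not the most wave-like part of the spectrum. Under the hypotheses of part (b), the mean PQ also approaches its largest possible value when $N\to\infty$ and then $E\to0$. Its decline toward zero energy in Ref. [8] then cannot persist once the box supports phonons at those energies.

This leaves the question of how excess modes affect waves in a macroscopic sample. In the decorated glass, the response of the atoms at real $\lambda$ is

$$R_\epsilon(\lambda)=\big[D_0-\lambda(1+\xi+U)-i\epsilon\big]^{-1},\qquad U_i=\frac{\mu_is_i}{s_i-\lambda}. \tag{5}$$

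Here $D_0=m^{-1/2}\Phi m^{-1/2}$, the matrices $\xi$ and $U$ are diagonal, and $U_i=0$ on atoms without an oscillator. We define the exact self-energy by $\langle R_\epsilon\rangle=(D_0-\lambda-\Sigma)^{-1}$, and write $\operatorname{Im}\Sigma=(\Sigma-\Sigma^\dagger)/2i$.

**Theorem 3.** *Let $p_*(\lambda)$ be the infimum of $p$ on $[\lambda/2,2\lambda]$.*

*(a) For every $D_0$, every $N$ and all $\lambda,\epsilon>0$, the matrix inequality*

$$\operatorname{Im}\Sigma\ \ge\ \gamma(\lambda)=\frac{c\,\mu_0\lambda^2p_*(\lambda)}{(1+\mu_0/\delta)^2} \tag{6}$$

*holds with an absolute constant $c$.*

*(b) Fix $\delta$, $\mu_0$ and $p$. Let $I$ be a closed interval with a neighborhood on which $\gamma$ is bounded away from zero. For large $N$, with probability at least $1-N^{-2}$, every mode with $\lambda_n\in I$ satisfies*

$$P_n\le CN^{-1/4}\ln N. \tag{7}$$

Equation (6) applies to every wave vector and polarization. The golden rule gives $\operatorname{Im}\Sigma=\frac\pi2\mu_0\lambda^2p(\lambda)$ for the oscillators. For $\mu_0\lesssim\delta$ and slowly varying $p$, multiple scattering can thus lower this rate by at most a constant factor, in any host.

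To connect this to the BP, let $g_x(E)=2Ep(E^2)$ be the bare density of excess modes, and let $\Gamma=\operatorname{Im}\Sigma/E$ be the damping rate. Wherever $g_x$ varies by a bounded factor over an octave, Eq. (6) reads

$$\frac{\Gamma}{E^4}\ \ge\ \frac{c\,\mu_0}{(1+\mu_0/\delta)^2}\,\frac{g_x(E)}{E^2}. \tag{8}$$

The reduced density of excess modes, whose maximum models the BP, is thus a lower bound on the attenuation in Rayleigh units. This is a rigorous one-sided counterpart of the approximate relations in Refs. [2,3]. Equation (7) adds that not even one periodic mode survives where excess modes are present.

These results have limits. Theorem 1 requires continuous mass jitter, so it does not cover exactly fixed masses or discrete isotopes. Theorem 3 concerns the stated oscillator model. The constants are too crude to give numerical values at $N=600$ or to locate the Ioffe-Regel crossover, and we do not derive $E_{\rm BP}$ itself. At accessible sizes, Eq. (2) suggests a direct test: going from 600 to 4800 atoms should halve the energy of the EP maximum.

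In summary, the coincidence between the BP and maximal periodicity does not survive the macroscopic limit in any jittered glass obeying the Debye bound. Wave-like modes persist at energies of order $1/L$, while the periodicity around the BP vanishes. When the excess modes are random local oscillators, their size-independent signature is a minimum damping of all waves.

## Data Availability Statement

No simulations or measurements were performed for this work.

---

# Supplemental Material

## SECTION I: PLANE WAVES AND SINGLE MODES

### Reference waves

Let $\mathcal W$ be the family of vectors $\varphi$ with components $N^{-1/2}\hat{\mathbf e}\cos(\mathbf k\cdot\mathbf r_i)$ or $N^{-1/2}\hat{\mathbf e}\sin(\mathbf k\cdot\mathbf r_i)$. Here $\hat{\mathbf e}$ is a Cartesian unit vector and $\mathbf k$ is as in Eq. (1). Then

$$|\mathcal W|\le CN,\qquad |\varphi_i|^2\le1/N,\qquad P_n\le6\max_\varphi(\varphi\cdot u_n)^2 .$$

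Put $\tilde\varphi_i=(1+\xi_i)^{-1/2}\varphi_i$, extended by zero to the oscillators. Since $\varphi\cdot u_n=\tilde\varphi\cdot e_n$,

$$\sum_n(\varphi\cdot u_n)^2=\|\tilde\varphi\|^2\le2. \tag{S1}$$

We also need the standard large-sieve bound

$$\sum_{\varphi\in\mathcal W}\varphi\varphi^T\le B, \tag{S2}$$

with $B$ independent of $N$. To prove it, bound the indicator of $|\mathbf k|\le k_m$ by $\exp(1-k^2/k_m^2)$ and apply Poisson summation:

$$\sum_\varphi(\varphi\cdot x)^2\le C\sum_{i,j}|\mathbf x_i||\mathbf x_j|\sum_{\mathbf l\in\mathbb Z^3}e^{-k_m^2|\mathbf r_i-\mathbf r_j+L\mathbf l|^2/4}.$$

The kernel has bounded row sums because the atoms are separated. This gives Eq. (S2).

### From averaged spectra to individual modes

Define the weight of a wave near $\lambda$, at resolution $\eta$, by

$$w_\varphi(\lambda,\eta)=\sum_n\frac{(\varphi\cdot u_n)^2}{1+y_n^2},\qquad y_n=\frac{\lambda_n-\lambda}{\eta}.$$

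Let $d$ be the largest odd integer not exceeding $N^{1/4}$, and let $\eta_1=\Lambda/d$.

**Lemma.** *Fix a grid of at most $d+1$ points in $[0,\Lambda]$. In either model, for large $N$ and with probability at least $1-N^{-2}$,*

$$(\varphi\cdot u_n)^2\le8\langle w_\varphi(\lambda,\eta_1)\rangle+CN^{-1/4}\ln N \tag{S3}$$

*for all $\varphi\in\mathcal W$, all grid points $\lambda$, and all $n$ with $|\lambda_n-\lambda|\le\eta_1$.*

*Proof.* With $\sigma=(\lambda'-\lambda)/\Lambda$, set

$$h(\lambda')=\frac{\sin(d\arcsin\sigma)}{d\,\sigma}.$$

This is a polynomial of degree $d-1$. On $[0,\Lambda]$ it obeys $|h|\le\min(1,1/(d|\sigma|))$. For $|\sigma|\le1/d$ we have $d|\sigma|\le d\arcsin|\sigma|\le\pi/2$, so $h\ge\sin1>2^{-1/2}$. Thus $Y=\|h(H)\tilde\varphi\|^2$ satisfies

$$\tfrac12(\varphi\cdot u_n)^2\le Y\le2w_\varphi(\lambda,\eta_1)$$

for the modes in question.

Divide the box into equal cubes with sides between $dr_c$ and $2dr_c$. Write $Y=\sum_aY_a$, where $Y_a$ collects the coordinates in cube $a$. Because $H$ has range $r_c$, $Y_a$ involves only the random variables and the components of $\tilde\varphi$ in the block of 27 cubes centered on $a$. Since $\|h(H)\|\le1$,

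$$0\le Y_a\le b:=Cd^3/N\le CN^{-1/4}.$$

We use the coloring method for dependent sums [17]. Each block overlaps at most 124 others, so the $Y_a$ split into 125 classes of independent variables. For the sum $Y'$ over one class, the inequality $e^t\le1+2t$ on $[0,1]$ gives $\langle e^{Y'/b}\rangle\le e^{2\langle Y'\rangle/b}$. Hence $Y'>2\langle Y'\rangle+4b\ln N$ has probability at most $N^{-4}$.

There are at most $CN^{5/4}$ choices of class, wave and grid point. With probability at least $1-N^{-2}$, we therefore have $Y\le2\langle Y\rangle+500b\ln N$ in all cases. This implies Eq. (S3). ∎

## SECTION II: PERIODICITY AT FIXED ENERGY

We prove Theorem 1. Below, $\|\cdot\|_2$ is the Frobenius norm and $\Pi_i$ projects on the three coordinates of atom $i$.

### A differential inequality

Fix $\lambda>0$ and a nonrandom set of $\nu$ waves from $\mathcal W$. Let $W(\eta)$ be the mean of $\langle w_\varphi(\lambda,\eta)\rangle$ over this set. It is nondecreasing in $\eta$. We claim that

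$$W^2\le3\eta W'+\beta\eta,\qquad \beta=\frac{6\pi B}{\delta\lambda}\sqrt{\frac N\nu}. \tag{S4}$$

Let $F$ be the $3N\times\nu$ matrix with these waves as columns, and let $Q=FF^T$. Then $\|F\|^2\le B$ and $\|\Pi_iF\|_2^2\le\nu/N$. With $M=1+\xi\ge\frac12$ and $z=\lambda+i\eta$, define

$$R=(D_0-zM)^{-1}=\sum_n\frac{u_nu_n^T}{\lambda_n-z}.$$

We have $u_n\cdot Mu_{n'}=\delta_{nn'}$, $\|R\|\le2/\eta$, and $\partial R/\partial\xi_i=zR\Pi_iR$. We write $\eta R=R_2+iR_1$, with the real matrices

$$R_1=\sum_n\frac{u_nu_n^T}{1+y_n^2},\qquad R_2=\sum_n\frac{y_n\,u_nu_n^T}{1+y_n^2}.$$

The variables $f'(\xi_i)/f(\xi_i)$ are independent and centered, with variance $\pi^2/\delta^2$. Integration by parts and Bessel's inequality give the Cramér-Rao bound

$$\sum_i|\langle\partial G/\partial\xi_i\rangle|^2\le\frac{\pi^2}{\delta^2}\langle|G|^2\rangle$$

for any smooth complex function $G$ of the masses. Apply it to each entry of $F^TRF$. With $T_i=\langle F^TR\Pi_iRF\rangle$, this yields

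$$\sum_i\|T_i\|_2^2\le\frac{\pi^2}{\delta^2\lambda^2}\,\nu\Big(\frac{2B}{\eta}\Big)^2. \tag{S5}$$

Now consider the $3\times3$ blocks $X_i=\eta\,\Pi_iQR\Pi_i$. Since $R^T=R$,

$$|\langle\operatorname{Tr}X_iX_i^T\rangle|=\eta^2|\operatorname{Tr}(T_iF^T\Pi_iF)|\le\eta^2\frac\nu N\|T_i\|_2 .$$

We also have

$$\operatorname{Re}\operatorname{Tr}X_iX_i^T=\|\Pi_iQR_2\Pi_i\|_2^2-\|\Pi_iQR_1\Pi_i\|_2^2 .$$

Summing over $i$, and using the Cauchy-Schwarz inequality with Eq. (S5), gives

$$\sum_i\langle\|\Pi_iQR_1\Pi_i\|_2^2\rangle\le\sum_i\langle\|\Pi_iQR_2\Pi_i\|_2^2\rangle+\frac{2\pi B\eta\,\nu^{3/2}}{\delta\lambda\sqrt N}. \tag{S6}$$

On the left we keep only the $3N$ diagonal entries. The left side is then at least

$$\frac{\langle\operatorname{Tr}QR_1\rangle^2}{3N}=\frac{\nu^2W^2}{3N}.$$

On the right, $\|\Pi_iQR_2\Pi_i\|_2^2\le(\nu/N)\|F^TR_2\Pi_i\|_2^2$. The sum is therefore at most $(\nu/N)\sum_\varphi\langle\|R_2\varphi\|^2\rangle$. Because $M\ge\frac12$,

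$$\|R_2\varphi\|^2\le2\,\varphi\cdot R_2MR_2\varphi=\sum_n\frac{2y_n^2(\varphi\cdot u_n)^2}{(1+y_n^2)^2}=\eta\,\partial_\eta w_\varphi .$$

The sum on the right of Eq. (S6) is thus at most $\nu^2\eta W'/N$. Multiplying by $3N/\nu^2$ proves Eq. (S4).

### Integration over the resolution

Let $\lambda\ge E_*^2$ and $\nu\ge N/(d\ln N)$, and put $\eta_2=N^{1/100}\eta_1$. The hypothesis of Theorem 1 gives

$$\beta\eta_2\le CN^{1/10+1/100-1/8}\sqrt{\ln N}=CN^{-3/200}\sqrt{\ln N}.$$

If $W(\eta_1)^2\le2\beta\eta_2$, then $W(\eta_1)\le C/\ln N$. Otherwise, monotonicity and Eq. (S4) give $W^2\le6\eta W'$ throughout $[\eta_1,\eta_2]$. Integration then yields

$$\frac1{W(\eta_1)}\ge\frac16\ln\frac{\eta_2}{\eta_1}=\frac{\ln N}{600}.$$

In both cases,

$$W(\eta_1)\le C/\ln N. \tag{S7}$$

### Summation over waves

Take the grid of points $E_*^2+j\eta_1\le\Lambda$, with $j=0,1,\dots$. Assign each wave to a grid point that maximizes $\langle w_\varphi(\lambda,\eta_1)\rangle$. This defines at most $d+1$ nonrandom groups.

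Groups with fewer than $N/(d\ln N)$ members contain at most $2N/\ln N$ waves in total, and each wave has weight at most 2 by Eq. (S1). All other groups obey Eq. (S7). Therefore

$$\sum_\varphi\max_\lambda\langle w_\varphi(\lambda,\eta_1)\rangle\le CN/\ln N .$$

Let $a_\varphi=\max_{E_n\ge E_*}(\varphi\cdot u_n)^2$. On the event of the Lemma, $\sum_\varphi a_\varphi\le CN/\ln N$. Using Eq. (S1) again,

$$\sum_{E_n\ge E_*}P_n^2\le36\sum_\varphi\sum_{E_n\ge E_*}(\varphi\cdot u_n)^4\le72\sum_\varphi a_\varphi\le\frac{CN}{\ln N}.$$

This proves Theorem 1. ∎

## SECTION III: THE LOWEST MODES

### Periodicity

To prove Theorem 2(a), take $\mathbf k$ along a box axis with $|\mathbf k|=2\pi/L$, and set $c_i=\cos(\mathbf k\cdot\mathbf r_i+\vartheta)$. Displace each atom, together with its oscillator, by $\varphi_i=N^{-1/2}c_i\hat{\mathbf e}$. The shift of the center of mass changes sign under $\vartheta\to\vartheta+\pi$, so we can choose $\vartheta$ to make it vanish. The corresponding mass-weighted vector $\psi$ is then orthogonal to the translations, and $\|\psi\|\le C$.

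The matrix $\kappa_{ij}=\hat{\mathbf e}\cdot\Phi_{ij}\hat{\mathbf e}$ is symmetric with zero row sums. Hence

$$\psi\cdot H\psi=-\frac1{2N}\sum_{i,j}\kappa_{ij}(c_i-c_j)^2\le\frac C{L^2}.$$

For a sufficiently small fixed $t$, the slabs where $|c_i|\le t$ contain fewer than $N/2$ atoms, because the atoms are separated. Consequently,

$$\sum_n(\varphi\cdot u_n)(e_n\cdot\psi)=\tilde\varphi\cdot\psi=\frac1N\sum_i\sqrt{m_i}\,c_i^2\ge c_0>0 .$$

The zero modes contribute nothing to this sum. The modes above $E$ contribute at most $\sqrt{2\,\psi\cdot H\psi}/E$ in modulus. This is below $c_0/2$ for $E=C_1/L$ with $C_1$ large enough. Since $(\varphi\cdot u_n)^2\le P_n$, the Cauchy-Schwarz inequality gives

$$\sum_{0<E_n\le C_1/L}P_n\ge\frac{c_0^2}{4\|\psi\|^2}.$$

This is Eq. (4). Under the Debye bound, the sum has at most $AC_1^3N/L^3=CA$ terms. ∎

### Phase coherence

To prove Theorem 2(b), let $x$ be the displacement field of a normalized mode. Then $T=\sum_{(ij)}(|\mathbf x_i|^2+|\mathbf x_j|^2)\ge c$. The negative part of $\mathbf x_i\cdot\mathbf x_j$ is at most $|\mathbf x_i-\mathbf x_j|^2/4$, and $\sum_{(ij)}|\mathbf x_i\cdot\mathbf x_j|\ge(T-S)/2$.

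The products $\mathbf e_i\cdot\mathbf e_j$ differ from $\mathbf x_i\cdot\mathbf x_j$ by positive factors bounded above and below. If $S\le T/2$, it follows that

$$1-\mathrm{PQ}_n=\frac{2\sum_{(ij)}(\mathbf e_i\cdot\mathbf e_j)_-}{\sum_{(ij)}|\mathbf e_i\cdot\mathbf e_j|}\le CS(x).$$

If $S>T/2$, the same bound follows from $1-\mathrm{PQ}_n\le2$.

Restrict the quadratic form $S$ to the span of the $\mathcal N(E)$ modes, equipped with the mass norm. All its eigenvalues are at most $C$. By the hypothesis and the min-max principle, at most $ANE_1^5$ of them exceed $AE^2/E_1^2$. Taking the trace,

$$\frac1{\mathcal N(E)}\sum_{0<E_n\le E}S(x_n)\le\frac{AE^2}{E_1^2}+\frac{CA^2E_1^5}{E^3}=(A+CA^2)E^{4/7}.$$

This proves part (b). ∎

## SECTION IV: DAMPING BY EXCESS MODES

The proof of Theorem 3 uses Lloyd's observation that averaging over a Cauchy variable is equivalent to adding absorption [18]. Our disorder is not Cauchy distributed, but its dynamic mass $U$ contains a Cauchy component. Splitting a tractable component off a distribution is a known device [19]. The additional step here is to show that the averaged wave cannot avoid the absorbing atoms.

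### The Cauchy component

At squared energy $\lambda$, an oscillator moves $t=s/(s-\lambda)$ times as far as its atom. Eliminating it gives Eq. (5), with $U=\mu t$. The densities of $t$ and of $U\ne0$ are

$$\rho_t(t)=\frac{\lambda\,p(s)}{(t-1)^2},\qquad \rho_U(U)=\int_{t/U\ge1/\mu_0}\frac{\rho_t(t)\,dt}{\mu_0|t|},$$

where $s=\lambda t/(t-1)$.

For $|t|\ge2$ we have $s\in[2\lambda/3,2\lambda]$, so $\rho_t\ge4\lambda p_*/(9t^2)$. Therefore

$$\rho_U(U)\ge\frac{2\lambda p_*\mu_0}{9\max(4\mu_0^2,U^2)}\ge q\,\frac{2\mu_0/\pi}{U^2+4\mu_0^2},\qquad q=\frac{\pi\lambda p_*}9. \tag{S8}$$

For $|t|\ge4$ we have $s\ge4\lambda/5$, so $\lambda p(s)\le5/4$ and $\rho_t\le20/(9t^2)$. Therefore

$$\rho_U(U)\le2\mu_0/U^2\qquad\text{for }|U|\ge4\mu_0. \tag{S9}$$

By Eq. (S8), each $U_i$ can be drawn from a Cauchy law of width $2\mu_0$ with probability $q$, and from another real law otherwise. As a function of each $U_i$, $R_\epsilon$ is analytic and bounded by $1/\epsilon$ in the closed upper half-plane. The Poisson formula lets us replace every Cauchy variable by $2i\mu_0$ without changing $\langle R_\epsilon\rangle$. We call these atoms *absorbing*.

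For a fixed complex vector $\phi$, let $\psi=R_\epsilon\phi$ in the replaced ensemble. The imaginary part of Eq. (5) gives $\operatorname{Im}\phi^\dagger\psi\ge2\lambda\mu_0\sum_{i\ \rm absorbing}|\psi_i|^2$. Hence

$$\operatorname{Im}\phi^\dagger\langle\psi\rangle\ge2\lambda\mu_0q\sum_i\big\langle|\psi_i|^2\,\big|\,i\text{ absorbing}\big\rangle. \tag{S10}$$

### The mean amplitude at one atom

Eliminating all other atoms gives

$$\psi_i=(Z-\xi_i-U_i)^{-1}\mathbf v .$$

The $3\times3$ matrix $Z$ and the vector $\mathbf v$ do not depend on the variables of atom $i$. Also $\operatorname{Im}Z<0$, because a Schur complement inherits a negative-definite imaginary part. Averaging over atom $i$ gives $\chi(Z)\mathbf v$, where

$$\chi(\zeta)=\langle(\zeta-\xi-U)^{-1}\rangle,\qquad\operatorname{Im}\zeta<0 .$$

By the Poisson formula, $\chi$ can be computed with the original real law of $U$.

The density $f$ is a rescaling of a fixed Lipschitz function of compact support. Its Cauchy transform therefore obeys $|\int f(\xi)(\zeta-\xi)^{-1}d\xi|\le C/(\delta+|\zeta|)$, with an absolute constant. For $|\xi_0|\le\delta$, the triangle inequality then gives

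$$|(\zeta-\xi_0-2i\mu_0)\chi(\zeta)|\le C\Big\langle1+\frac{|U|+2\mu_0}{\delta+|\zeta-U|}\Big\rangle .$$

The range $|U|\le4\mu_0$ contributes at most $6\mu_0/\delta$ to the average of the fraction. By Eq. (S9) and the Cauchy-Schwarz inequality, the remaining range contributes at most

$$\int_{|U|>4\mu_0}\frac{3\mu_0\,dU}{|U|(\delta+|\zeta-U|)}\le3\sqrt{\mu_0/\delta}.$$

The product on the left is thus bounded by $K=C(1+\mu_0/\delta)$ throughout the lower half-plane.

We now use von Neumann's inequality [20] in its half-plane form: if $k$ is analytic with $|k|\le K$ in the lower half-plane and $\operatorname{Im}Z<0$, then $\|k(Z)\|\le K$. It gives

$$|\chi(Z)\mathbf v|\le K\,|(Z-\xi_0-2i\mu_0)^{-1}\mathbf v| .$$

The vector on the right is $\psi_i$ when atom $i$ is absorbing and $\xi_i=\xi_0$. We square, average over $\xi_0$ and the other atoms, and apply Jensen's inequality:

$$|\langle\psi_i\rangle|^2\le K^2\big\langle|\psi_i|^2\,\big|\,i\text{ absorbing}\big\rangle .$$

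Together with Eq. (S10), this yields

$$\operatorname{Im}\phi^\dagger\langle R_\epsilon\rangle\phi\ge\gamma\,\|\langle R_\epsilon\rangle\phi\|^2,\qquad\gamma=\frac{2\pi\mu_0\lambda^2p_*}{9K^2}. \tag{S11}$$

The matrix $\langle R_\epsilon\rangle$ is invertible, since its imaginary part is positive definite. Substituting $\phi=\langle R_\epsilon\rangle^{-1}x$ turns Eq. (S11) into $x^\dagger(\operatorname{Im}\Sigma)x\ge\gamma\|x\|^2$. This proves Theorem 3(a). ∎

### Periodicity of every mode

Equation (S11) also gives $\|\langle R_\epsilon(\lambda)\rangle\|\le1/\gamma(\lambda)$. Suppose that $\gamma\ge\gamma_0$ within a distance $\Delta$ of $I$. For $\varphi\in\mathcal W$, continue Eq. (5) to complex $z$, including in $U$, and put

$$G_\epsilon(z)=\langle\varphi\cdot R_\epsilon(z)\varphi\rangle .$$

For $\operatorname{Im}z>0$ we have $\operatorname{Im}[zs/(s-z)]>0$, and hence

$$|G_\epsilon(z)|\le(\epsilon+\tfrac12\operatorname{Im}z)^{-1}.$$

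Thus $\operatorname{Im}G_\epsilon$ is the Poisson integral of its nonnegative boundary values. These are at most $1/\gamma_0$ within $\Delta$ of $I$. Letting $z\to i\infty$ shows that their total integral is at most $2\pi$. For $\lambda\in I$, it follows that

$$\operatorname{Im}G_\epsilon(\lambda+i\eta)\le\frac1{\gamma_0}+\frac{2\eta}{\Delta^2}.$$

As $\epsilon\to0$ at fixed $\eta$, $R_\epsilon(z)$ tends boundedly to $\sum_nu_nu_n^T/(\lambda_n-z)$. Therefore

$$\langle w_\varphi(\lambda,\eta_1)\rangle\le\frac{\eta_1}{\gamma_0}+\frac{2\eta_1^2}{\Delta^2}\le CN^{-1/4}.$$

The Lemma, applied to a grid of spacing $\eta_1$ in $I\cap[0,\Lambda]$, now gives Eq. (7). This proves Theorem 3(b). ∎
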